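\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\Xb}{\overline{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Cu}{\mathcal C}

\title{Symmetric differentials on subvarieties\\ of complex hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xb$ be the toroidal compactification of a ball quotient with unipotent cusps. We show that if $X$ is a cover of another such quotient, ramified to order at least $3$ along the boundary, then every subvariety of $\Xb$ which is not contained in the boundary has big cotangent bundle. This bound is optimal in every dimension, and the lattice need not be arithmetic. For subvarieties of dimension at least $3$, the order $2$ is enough. For subvarieties of dimension at least $25$, no cover is needed at all. The proofs combine a Riemann--Roch estimate with packing inequalities for the traces of the horoballs on a subvariety.
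\end{abstract}

\section{Introduction}

A compact quotient of the ball has ample cotangent bundle, so all its subvarieties carry many symmetric differentials. For a quotient with cusps, part of this positivity is lost on the boundary. Let $\Gamma\subset \mathrm{PU}(n,1)$, $n\geq 2$, be a torsion-free non-uniform lattice whose parabolic elements are unipotent, and let $(\Xb,D)$ be the toroidal compactification of $X=\mathbb B^n/\Gamma$. An example of Hirzebruch \cite{Hir} shows that $\Xb$ can be birational to an abelian surface. On the other hand, by a theorem of Brunebarbe \cite{Bru} on arithmetic quotients of bounded symmetric domains, all subvarieties not contained in the boundary become of general type on a suitable finite cover.

In the case of the ball, Cadorel \cite[Theorem 4]{Cad} obtained an effective and stronger statement. If $X\to X'$ is an \'etale cover of such quotients, ramified to order at least $7$ along the boundary (at least $6$ if $n=4$), then the resolutions of all subvarieties $V\not\subset D$ have big cotangent bundle. We determine the optimal order, and show that the ramification hypothesis weakens, and then disappears, as $\dim V$ grows.

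\begin{thm}\label{main}
Let $X\to X'$ be a finite \'etale cover of ball quotients as above, such that $\Xb\to\overline{X'}$ ramifies to order at least $l$ along each component of $D$. Let $V\not\subset D$ be a subvariety of $\Xb$ of dimension $p\geq1$. Then every resolution of $V$ has big cotangent bundle in each of the following cases:
\begin{enumerate}
\item[(i)] $l=3$;
\item[(ii)] $l=2$ and $p\geq 3$ (or $p\geq2$, if $n\leq 3$);
\item[(iii)] $l=1$ and $p\geq 25$ (or $p\geq 16$, if $\Gamma$ is arithmetic).
\end{enumerate}
The bound in (i) is optimal: for every $n\geq2$, there is a cover with $l=2$ such that $\Xb$ contains a curve of geometric genus at most $1$ which is not contained in $D$.
\end{thm}

In (iii) one may take $X=X'$, so this is a statement about all toroidal compactifications. The number $25$ is independent of $n$, and nothing is assumed on the singularities of $V$ or on the way it meets $D$.

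The cover enters only through the \emph{uniform depth} $m$ of the cusps of $X$, introduced by Bakker and Tsimerman \cite{BT}, which satisfies $m>2l$. Wong \cite{Won} showed that $\Omega_{\Xb}$ is ample modulo $D$ on sufficiently deep covers, and Memariansorkhabi \cite{Mem} proved this as soon as $m>4\pi$. For bigness on subvarieties, we obtain the following intrinsic bounds.

\begin{thm}\label{depth}
Let $V\not\subset D$ be a subvariety of dimension $p\geq1$. Every resolution of $V$ has big cotangent bundle if one of the following conditions holds:
$$
m>6;\qquad m\geq5,\ p\geq2;\qquad m\geq4,\ p\geq3;\qquad m\geq\sqrt5,\ p\geq16;\qquad p\geq25.
$$
\end{thm}

The proofs in \cite{Cad} and \cite{Mem} produce a semipositive singular metric on the cotangent bundle of $\Xb$, and restrict it to $V$. Such a method cannot give (iii), since $\Xb$ may contain rational curves meeting $X$ in every dimension, as shown by Memariansorkhabi and Yeung \cite{MY}. We count sections on $V$ instead. Put
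$$
L=\frac{K_{\Xb}+D}{n+1},\qquad e(V)=D\cdot(-D)^{p-1}\cdot V\geq0 .
$$
The main condition to be checked turns out to be $e(V)<\binom{2p}{p}L^p\cdot V$ (Proposition \ref{criterion}). We verify it by means of the next result.

\begin{thm}\label{volume}
For every subvariety $V\not\subset D$ of dimension $p\geq1$, we have
$$
\Big(\frac{m}{4\pi}\Big)^p e(V)\leq\delta_p\,L^p\cdot V,
$$
where $\delta_1=3/\pi$, $\delta_2=\sqrt3/2$, $\delta_3=0.641$, and
$$
\delta_p=\tfrac{\sqrt3}{2}\,(0.76)^{p-2}\quad(4\leq p\leq9),\qquad
\delta_p=2^{-p}\Big(\frac{7p}{4}+2+\frac{18}{p-6}\Big)\quad(p\geq10).
$$
\end{thm}

With $\delta_p=1$, this inequality is due to Bakker and Tsimerman \cite{BT}, who bound from below the volume of $V$ inside disjoint horoballs. Thus $\delta_p$ plays the role of a packing density, and our arguments borrow from the theory of sphere packings. For large $p$, we combine Blichfeldt's overlapping weights \cite{Bli} with positive definite kernels, as in \cite{DGS}. For small $p$, we descend along the faces of the Voronoi decomposition, in the spirit of Rogers \cite{Rog}. The constant $3/\pi$ is the density bound for horodisk packings \cite{Bor}, which is behind the $6$-theorem of Agol and Lackenby \cite{Ago,Lac}. The case $p=1$ is also analogous to the nefness of $12\lambda-D$ on the perfect cone compactification of $\mathcal A_g$ \cite{SB}.

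Cadorel proved in \cite{Cad2} that the subvarieties $V\not\subset D$ of dimension at least $6$ are of general type. Theorem \ref{volume} lowers this bound too.

\begin{corol}\label{gt}
In any toroidal compactification as above, a subvariety $V\not\subset D$ is of general type if $\dim V\geq5$, or if $\dim V=4$ and $\Gamma$ is arithmetic.
\end{corol}

We do not claim that $25$ is optimal. The case $l=1$, $3\leq p\leq24$, and the case $l=p=2$, $n\geq4$, are left open. We also do not address the nefness of $\Omega_{\Xb}$.

\section{Compactifications of ball quotients}

\textbf{Terminology.} Ball quotients always satisfy the assumptions of the introduction. Subvarieties are irreducible. We write $\mathbb P(F)$ for the bundle of lines in a vector bundle $F$, and $F^*$ is \emph{big} if $\mathcal O_{\mathbb P(F)}(1)$ is big. Pull-backs of divisor classes are denoted by the same letters. Finally, $dd^c=\frac{i}{2\pi}\partial\overline\partial$.

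\subsection{Depth of the cusps}

By \cite{Mok}, $\Xb$ is a projective manifold, and $D$ is a disjoint union of abelian varieties with ample conormal bundle. In particular, $(K_{\Xb}+D)|_D$ is trivial.

We view $\mathbb B^n$ as the set of negative lines of a hermitian form $\langle\,,\rangle$ of signature $(n,1)$. Let $\Cu$ be the set of parabolic fixed points of $\Gamma$, which we call cusps. For $c\in\Cu$, the vertical translations of $\Gamma$ fixing $c$ form an infinite cyclic group. It has a generator
$$
g_c:z\longmapsto z+i\langle z,w_c\rangle w_c,
$$
where $w_c$ is an isotropic vector representing $c$, unique up to a factor of modulus one. The uniform depth is
$$
m=m(X)=\inf_{a\neq b}|\langle w_a,w_b\rangle| .
$$
The bound $m\geq2$ goes back to Parker \cite{Par}. We need the strict inequality.

\begin{lem}\label{shimizu}
We have $m>2$, and $m\geq\sqrt5$ if $\Gamma$ is arithmetic. For a cover as in Theorem \ref{main}, we have $m(X)\geq l\,m(X')>2l$.
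\end{lem}

\begin{proof}
Let $a\neq b$ and $\lambda=|\langle w_a,w_b\rangle|^2>0$. On the plane spanned by $w_a$ and $w_b$, the map $g_ag_b$ has determinant $1$ and trace $2-\lambda$. It is the identity on the orthogonal complement, which is nonzero since $n\geq2$. If $\lambda\leq4$, its eigenvalues have modulus one and are not all equal. It is then a nontrivial elliptic element or a non-unipotent parabolic element, which is excluded. Hence $\lambda>4$.

The number $\lambda$ is a proper increasing function of the distance between the lifts at $a$ and $b$ of small disjoint cusp neighborhoods of equal depth. These horoballs form a locally finite family, with finitely many orbits, and each stabilizer is cocompact on the corresponding horosphere. So the infimum is attained, and $m>2$.

If $\Gamma$ is arithmetic, it is commensurable with the projective unitary group of a hermitian lattice over an imaginary quadratic field. Suitable powers of $g_a$ and $g_b$ preserve this lattice, so $\lambda$ is rational. A power of $g_ag_b$ preserves it up to a scalar, so the ratios of the eigenvalues of $g_ag_b$ are algebraic integers. One of these eigenvalues is $1$, hence $\lambda\in\mathbb Z$ and $\lambda\geq5$.

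Finally, a ramification of order $l_c$ at $c$ replaces $g_c$ by $g_c^{l_c}$, and $w_c$ by $\sqrt{l_c}\,w_c$.
\end{proof}

\subsection{Height functions. Bergman metric}

For $c\in\Cu$, let
$$
y_c(z)=\frac{-m\,\langle z,z\rangle}{2\,|\langle z,w_c\rangle|^2},\qquad t_c=\log y_c,\qquad u_c=\partial t_c .
$$
In Siegel coordinates at $c$, we have $y_c=\operatorname{Im}z_n-|z'|^2$, the map $g_c$ is $z_n\mapsto z_n+m$, and $e^{2\pi iz_n/m}$ is an equation for $D$. The form $\omega=-dd^ct_c$ does not depend on $c$. It is the Chern form of $L$ for the Bergman metric, and $\int_{V\cap X}\omega^p=L^p\cdot V$ for every $V\not\subset D$ of dimension $p$ (see \cite{Mum} and \cite[Section 2]{Cad}).

We normalize the hermitian product $(\,,)$ on $(1,0)$-covectors so that the $u_c$ have length one, and we write $[u]=\frac{i}{2\pi}u\wedge\overline u$. On any complex subspace of dimension $k$ of a tangent space, we have
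\begin{equation}\label{trace}
k\,[u]\wedge\omega^{k-1}\leq|u|^2\,\omega^k .
\end{equation}
Let $\gamma_{ab}=(u_a,u_b)$. A computation at the origin of the ball gives, for $a\neq b$,
\begin{equation}\label{sep}
1-\gamma_{ab}=\frac{\langle z,z\rangle\langle w_b,w_a\rangle}{\langle z,w_a\rangle\langle w_b,z\rangle},
\qquad\text{hence}\qquad |1-\gamma_{ab}|\geq2\sqrt{y_ay_b}.
\end{equation}
Since $|1-\gamma|^2\leq2-2\re\gamma$ when $|\gamma|\leq1$, it follows that
\begin{equation}\label{sepreal}
\re\gamma_{ab}\leq1-2y_ay_b,\qquad y_ay_b\leq1 .
\end{equation}
Thus the horoballs $\{y_c>1\}$ are disjoint, and for each $\varepsilon>0$ the family $\{y_c>\varepsilon\}$ is locally finite. The functions $y=\max_cy_c$ and $t=\log y$ descend to locally Lipschitz exhaustion functions on $X$, which are smooth where $y>1$.

\begin{lem}\label{flux}
Let $V\not\subset D$ have dimension $p$, and put $F=(m/4\pi)^pe(V)$. For almost all $Y>1$,
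$$
\int_{\partial(V\cap\{y\leq Y\})}y^p\,d^ct\wedge\omega^{p-1}=F .
$$
\end{lem}

\begin{proof}
The integrand equals $d^cy\wedge(-dd^cy)^{p-1}$. On $\{y>1\}\cup D$, the function $e^{-4\pi y/m}$ is the squared norm of the canonical section of $\mathcal O(D)$ for a smooth metric. The corresponding Chern form of $\mathcal O(-D)$ is $\theta=-\frac{4\pi}{m}dd^cy=\frac{4\pi}{m}dd^c|z'|^2$. By the formulas of Stokes and Poincar\'e--Lelong, the integral is
$$
\Big(\frac m{4\pi}\Big)^p\Big(e(V)+\int_{V\cap\{y>Y\}}\theta^p\Big).
$$
The last term vanishes if $p=n$. In general it is nonnegative and tends to $0$ as $Y\to\infty$. The equality of the lemma is to be understood, and will only be used, in this limit.
\end{proof}

In other words, what we shall use is the formula
\begin{equation}\label{fluxlimit}
\lim_{Y\to\infty}\int_{\partial(V\cap\{y\leq Y\})}y^p\,d^ct\wedge\omega^{p-1}=F=\Big(\frac{m}{4\pi}\Big)^pe(V).
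\end{equation}

\section{Volumes of subvarieties}

In this section we prove Theorem \ref{volume}, that is, the inequality $F\leq\delta_pL^p\cdot V$. Integrals over $V$ may be computed on a resolution. We will use twice the following consequence of the Schur product theorem: if $(\gamma_{ab})$ is a Gram matrix and $k\geq1$, then $\sum_{a,b}\re\gamma_{ab}^k\geq0$.

\subsection{Subvarieties of large dimension}

For $s\geq0$, let
$$
\epsilon(s)=\frac r2-\frac{r^2}4,\qquad\text{where } r=\min(e^{2s}-1,1).
$$
This function is nondecreasing and concave, and $\epsilon(s)\leq s$. Put $\rho=\epsilon/(\frac74+\epsilon)$ for $s\geq0$, and $\rho=0$ for $s\leq0$.

\begin{lem}\label{blichfeldt}
At every point of $\mathbb B^n$, we have $\sum_{c\in\Cu}\rho(\log2y_c)\leq1$.
\end{lem}

\begin{proof}
Let $f(\gamma)=\re(\gamma+\frac12\gamma^2+\frac14\gamma^3)$. We first check that
\begin{equation}\label{kernel}
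-f(\gamma)\geq\epsilon(\log|1-\gamma|)\qquad\text{if }|\gamma|\leq1\leq|1-\gamma| .
\end{equation}
Put $x=-\re\gamma$ and $r=|1-\gamma|^2-1\geq0$. Then $x^2+2x\leq r\leq1+2x$, and
$$
P:=-4f(\gamma)=2x^2(1+2x)+r(2-3x).
$$
Suppose $r\leq1$. If $x\leq0$, then $P\geq2r$. If $x\geq0$, then $P-(2r-r^2)=4x^3+(r-x)(r-2x)\geq0$. Suppose now $r\geq1$, so that we must prove $P\geq1$. We have $P\geq r(2x^2-3x+2)$. The last factor is at least $1$ if $x\leq\frac12$. If $x\geq\frac12$, it is at least $\frac78$, while $r\geq\frac54$. This proves \eqref{kernel}.

Consider the $N$ cusps with $2y_c>1$ at the given point, and put $\epsilon_c=\epsilon(\log2y_c)$. We may assume $N\geq2$. By \eqref{sep}, \eqref{kernel} and concavity, $-f(\gamma_{ab})\geq\frac12(\epsilon_a+\epsilon_b)$ for $a\neq b$. Therefore
$$
0\leq\sum_{a,b}f(\gamma_{ab})\leq\frac74N-(N-1)\sum_c\epsilon_c .
$$
The mean of the $\epsilon_c$ is thus at most $\frac7{4(N-1)}$. Since $\epsilon\mapsto\epsilon/(\frac74+\epsilon)$ is increasing and concave, the mean of the numbers $\rho(\log2y_c)$ is at most $1/N$.
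\end{proof}

\begin{proof}[Proof of Theorem \ref{volume} for $p\geq10$]
Let $\mathbf E$ denote the mean for the probability measure $pe^{-ps}ds$ on $[0,\infty)$, and let
$$
Q(t)=p\int_{-\infty}^te^{p(t-t')}\rho(t'+\log2)\,dt' .
$$
Then $Q'(t)=pQ(t)+p\rho(t+\log2)\geq0$, and $e^{-pt}Q(t)\to2^p\,\mathbf E\rho$ as $t\to\infty$. The locally finite sum $\alpha=\sum_cQ(t_c)\,d^ct_c$ descends to $X$, and it reduces to one term where $y>2$. By \eqref{trace} and Lemma \ref{blichfeldt}, we have on $V$
$$
d\alpha\wedge\omega^{p-1}\leq\sum_c\Big(\frac{Q'(t_c)}p-Q(t_c)\Big)\omega^p\leq\omega^p .
$$
Stokes' formula and \eqref{fluxlimit} give $2^p\,(\mathbf E\rho)\,F\leq L^p\cdot V$. Now $\mathbf E(\epsilon^2)\leq2/p^2$, and, with $R=e^{2s}$,
$$
\mathbf E\epsilon=\int_1^2\Big(1-\frac R2\Big)R^{-p/2}dR\geq\int_1^\infty\Big(1-\frac R2\Big)R^{-p/2}dR=\Big(p+\frac8{p-6}\Big)^{-1}.
$$
By the Cauchy--Schwarz inequality, $(\mathbf E\epsilon)^2\leq\mathbf E\rho\cdot\mathbf E(\frac74\epsilon+\epsilon^2)$. Hence, for $p\geq10$,
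\[
\frac1{\mathbf E\rho}\leq\frac74\Big(p+\frac8{p-6}\Big)+2\Big(1+\frac8{p(p-6)}\Big)^2\leq\frac{7p}4+2+\frac{18}{p-6}. \qedhere
\]
\end{proof}

\subsection{Subvarieties of small dimension}

The differences $t_a-t_b$ are pluriharmonic. Thus
$$
T=\omega+dd^ct
$$
is a closed positive current with continuous potentials and compact support in $X$. It is carried by the walls of the Voronoi decomposition of the horoballs. For $0\leq j\leq p$, consider the Bedford--Taylor products \cite{BeT}
$$
\mu_j=T^j\wedge\omega^{p-j}\quad\text{on }V\cap X .
$$
All these measures have mass $L^p\cdot V$. For $j=1$ this follows from Stokes' formula and \eqref{fluxlimit}, and for $j>1$ from Stokes' formula for compactly supported currents.

For $z\in\mathbb B^n$, let $\Cu(z)=\{c:y_c(z)=y(z)\}$. For $S\subset\Cu(z)$, let $o_S$ be the point closest to $0$ in the complex affine span of the $u_c$, $c\in S$. Let $\chi_j(z)$ be the maximum of $|o_S|^2$ over the subsets with $j+1$ elements.

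\begin{lem}\label{faces}
The measure $\mu_j$ is supported in $\{z:\#\Cu(z)\geq j+1\}$. If $j<p$, we have on $V\cap X$
$$
(p-j)\,dt\wedge d^ct\wedge T^j\wedge\omega^{p-j-1}\leq\chi_j\,\mu_j .
$$
\end{lem}

\begin{proof}
Near a point $z_0$, the function $t$ is the uniform limit of $t^{(\nu)}=\nu^{-1}\log\sum_{c\in\Cu(z_0)}y_c^\nu$. Put $\lambda_c=y_c^\nu/\sum y_a^\nu$ and $\Sigma=\sum\lambda_c[u_c]$. Then
$$
T_\nu:=\omega+dd^ct^{(\nu)}=\nu\big(\Sigma-[\partial t^{(\nu)}]\big)\geq0 .
$$
For $S=\{c_0,\dots,c_j\}\subset\Cu(z_0)$, let $\Theta_S=j!\,\nu^j\lambda_{c_0}\cdots\lambda_{c_j}\bigwedge_{i=1}^j[u_{c_i}-u_{c_0}]$. Extend $o_S$ near $z_0$ as an affine combination of the $u_c$ with constant coefficients. The Cauchy--Binet formula gives
$$
T_\nu^j=\sum_S\Theta_S,\qquad
[\partial t^{(\nu)}]\wedge T_\nu^j\leq\frac{\nu^j}{j+1}\Sigma^{j+1}=\sum_S[o_S]\wedge\Theta_S .
$$
The first identity proves the assertion on the support. If $\Theta_S$ does not vanish on a tangent space of $V$, the common kernel of the $u_{c_i}-u_{c_0}$ in this space has dimension $p-j$, and we apply \eqref{trace} to it. Letting $\nu\to\infty$, we obtain the required inequality on a neighborhood of $z_0$, with the constant $\chi_j(z_0)+\varepsilon$ in place of $\chi_j$. Since $z_0$ and $\varepsilon>0$ are arbitrary, the lemma follows by differentiation of measures.
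\end{proof}

\begin{lem}\label{codes}
Let $b_1=1$, $b_2=\sqrt3/2$, and $b_j=0.76$ for $j\geq3$. If $j\geq1$ and $\#\Cu(z)\geq j+1$, then $y\leq b_j(1-\chi_j)$ at $z$.
\end{lem}

\begin{proof}
For $c\in S$, write $u_c=o_S+(1-|o_S|^2)^{1/2}u'_c$, where $u'_c$ is a unit vector orthogonal to $o_S$. Then $1-\gamma_{ab}=(1-|o_S|^2)(1-(u'_a,u'_b))$. By \eqref{sep}, it suffices to show that among any $j+1$ unit vectors, two have a product $\gamma$ with $|1-\gamma|\leq2b_j$.

This is clear for $j=1$. Among three unit vectors, two satisfy $\re\gamma\geq-\frac12$, so that $|1-\gamma|^2\leq3$. Among four, two satisfy $-\re(\gamma+0.3\gamma^2)\leq1.3/3<0.434$. Write $\gamma=-x+ix'$ for this pair, and suppose $|1-\gamma|\geq1.52$. Then $x\geq0.1552$, and
$$
-\re(\gamma+0.3\gamma^2)=x+0.3(x'^2-x^2).
$$
If $x\geq0.52$, this is at least $x-0.3x^2>0.438$. If $x\leq0.52$, it is at least $x+0.3(1.52^2-(1+x)^2-x^2)$. This concave function exceeds $0.438$ at both $0.1552$ and $0.52$, so we have a contradiction.
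\end{proof}

\begin{proof}[Proof of Theorem \ref{volume} for $p=2$ and $4\leq p\leq9$]
The argument is valid for every $p$. We have $d(y^pd^ct)=y^p(p\,dt\wedge d^ct-\omega+T)$. So \eqref{fluxlimit} and the case $j=0$ of Lemma \ref{faces} give
\begin{equation}\label{step0}
F\leq\int y^p\,d\mu_1 .
\end{equation}
For $1\leq j<p$, an integration by parts and the two previous lemmas give
\begin{equation}\label{stepj}
\begin{split}
\int y^{p-j}d\mu_{j+1}&=\int y^{p-j}d\mu_j-(p-j)\int_Vy^{p-j}\,dt\wedge d^ct\wedge T^j\wedge\omega^{p-j-1}\\
&\geq\int y^{p-j}(1-\chi_j)\,d\mu_j\ \geq\ \frac1{b_j}\int y^{p-j+1}d\mu_j .
\end{split}
\end{equation}
Finally, $y\leq b_p$ on the support of $\mu_p$. Hence $F\leq b_1\cdots b_p\,L^p\cdot V$.
\end{proof}

For $p=3$, this gives the constant $0.658\ldots$, whereas Theorem \ref{main} (ii) requires a constant of at most $20/\pi^3=0.645\ldots$. We improve the step $j=1$. For $S=\{a,b\}\subset\Cu(z)$, formula \eqref{sep} yields
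\begin{equation}\label{foot}
1-|o_S|^2=\frac{|1-\gamma_{ab}|^2}{2\re(1-\gamma_{ab})}=\frac y{h_{ab}},\qquad\text{where }
h_{ab}=\frac{m\cos\arg(1-\gamma_{ab})}{|\langle w_a,w_b\rangle|}.
\end{equation}

\begin{lem}\label{triple}
If $a,b,c$ are distinct elements of $\Cu(z)$, then $y\,h_{ab}<0.79$ at $z$.
\end{lem}

\begin{proof}
Let $v_\pm=(u_a\pm u_b)/2$ and $\kappa=|v_-|^2=1-|v_+|^2$. Let $\Delta\in[0,\kappa(1-\kappa)]$ be the Gram determinant of $v_+,v_-$. Then $|1-\gamma_{ab}|^2=4(\kappa-\Delta)\geq4y^2$, and
$$
y\,h_{ab}=\frac{y^2\kappa}{\kappa-\Delta}\leq\kappa .
$$
So we may assume $\kappa\geq0.79$, whence $\Delta\leq0.17$, and it suffices to prove $y^2+\Delta<0.79$.

Let $A=(\cdot,v_+)v_++(\cdot,v_-)v_-$. This operator has trace one, so $\frac54-A$ is positive definite. We average \eqref{sep} for the pairs $(a,c)$ and $(b,c)$, and complete the square:
\begin{align*}
4y^2&\leq\tfrac94-2\re(v_+,u_c)-\big((\tfrac54-A)u_c,u_c\big)\\
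&\leq\tfrac94+\big((\tfrac54-A)^{-1}v_+,v_+\big)=\frac94+\frac{\frac54(1-\kappa)-\Delta}{\frac5{16}+\Delta}.
\end{align*}
Therefore $4(y^2+\Delta)\leq2.25+\frac{0.2625-\Delta}{0.3125+\Delta}+4\Delta$. The right hand side is convex in $\Delta$, and less than $3.13<4\cdot0.79$ at $\Delta=0$ and $\Delta=0.17$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume} for $p=3$]
Near the points where $\Cu(z)=\{a,b\}$, define $\Phi$ by
$$
\log\Phi={\max}_\varepsilon\big(t+\log0.79,\ 2t+\log h_{ab}\big),
$$
where $\max_\varepsilon\geq\max$ is a regularized maximum. Near the points where $\#\Cu(z)\geq3$, put $\Phi=0.79\,y$. By Lemma \ref{triple} and compactness, these definitions glue on a neighborhood of the support of $T$ when $\varepsilon$ is small. We have $0\leq\partial\Phi/\partial t\leq2\Phi$. Moreover $\Phi(1-\chi_1)\geq y^3$ on the support of $T$, by \eqref{foot}.

By \eqref{sep}, $h_{ab}$ is a function of the holomorphic function $\varphi=\langle z,w_a\rangle/\langle z,w_b\rangle$. Near a point where $\Cu(z)=\{a,b\}$, the current $T=dd^c\log^+|\varphi|^2$ and its approximations $T_\nu$ are pulled back by $\varphi$. Thus $dh_{ab}\wedge T=0$, and $h_{ab}$ behaves as a constant in the integration by parts. As in \eqref{stepj}, we get
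$$
0.79\int y\,d\mu_2=\int\Phi\,d\mu_2\geq\int\Phi(1-\chi_1)\,d\mu_1\geq\int y^3d\mu_1\geq F,
$$
the last inequality being \eqref{step0}. By \eqref{stepj}, we also have $\int y^2d\mu_2\leq b_2b_3\,L^3\cdot V$. The Cauchy--Schwarz inequality now gives $F\leq0.79\sqrt{b_2b_3}\,L^3\cdot V\leq0.641\,L^3\cdot V$.
\end{proof}

\subsection{Curves}

The constant $\delta_1$ is attained by modular curves, and we transplant to the ball the corresponding extremal function. Let $\eta$ be Dedekind's function and $\sigma(k)$ the sum of the divisors of $k$. For $\tau$ in the upper half-plane, write $2\pi\tau=s+iv$ and
$$
\Pi(\tau)=-\log\big(\operatorname{Im}\tau\,|\eta(\tau)|^4\big)=\frac v6-\log\frac v{2\pi}+4\sum_{k\geq1}\frac{\sigma(k)}ke^{-kv}\cos ks .
$$
This function is invariant under $\mathrm{SL}_2(\mathbb Z)$ and $\tau\mapsto-\overline\tau$, and its hyperbolic Laplacian is $1$. Given $y_1\geq y_2>0$ with $y_1y_2\leq1$, put $t_i=\log y_i$ and
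$$
x=\sqrt{y_1/y_2-y_1^2},\qquad G(t_1,t_2)=\Pi\Big(\min\big(x,\tfrac12\big)+i\max\big(y_1,\tfrac{\sqrt3}2\big)\Big).
$$
Subscripts on $G$ denote derivatives with respect to $t_1,t_2$.

If $x\leq\frac12$, the point $\tau=x+iy_1$ satisfies $|\tau|\geq1$ and $y_2=\operatorname{Im}(-1/\tau)$, and $G=\Pi(\tau)$. This expression is analytic in $(t_1,t_2)$, since $\Pi$ is even in $x$. It is symmetric, since $\Pi(1/\overline\tau)=\Pi(\tau)$. In these coordinates, the equation for the Laplacian reads
\begin{equation}\label{laplace}
G_{11}+G_{22}+2(1-2y_1y_2)G_{12}-G_1-G_2=1 .
\end{equation}

\begin{lem}\label{hessian}
In the region $x<\frac12$, we have $0\leq G_{12}\leq\min(G_{11},G_{22})$.
\end{lem}

\begin{proof}
Here $0\leq s\leq\pi$ and $R:=s^2+v^2\geq4\pi^2$, so that $v\geq\pi\sqrt3$. Let $I(s)=\sin s/s$ and $J(s)=-I'(s)/s$; we write $I,J$ for their values at $s$. On $[0,\pi]$, we have
\begin{gather}
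0\leq I\leq(3-s^2/5)J,\qquad J\leq\tfrac13e^{-s^2/10},\label{bessel}\\
|I(ks)|\leq I,\qquad k^2|J(ks)|\leq J+\tfrac{k^2-1}3I\leq k^2J.\label{multiples}
\end{gather}
Indeed, $(3-s^2/5)J-I$ is $s/5$ times the spherical Bessel function $j_3$, which is nonnegative on $[0,\pi]$. The bound on $J$ follows from $J'=(I-3J)/s$. For \eqref{multiples}, note that $I(ks)$ is $I$ times the mean of $\cos hs$ over $h=1-k,3-k,\dots,k-1$, and apply $-s^{-1}d/ds$ to this identity.

Put $a_k=k\sigma(k)e^{-kv}$. Since $v=2\pi e^{t_1}$ and $R=4\pi^2e^{t_1-t_2}$, differentiation gives
\begin{align*}
G_{12}&=R\sum a_k\big[(v^2-s^2)k^2J(ks)-2(kv-1)I(ks)\big],\\
G_{22}&=R\sum a_k\big[Rk^2J(ks)-2I(ks)\big],\\
1+G_1+G_2&=\frac v6+4v\sum a_k\big[(v-\tfrac1k)I(ks)+ks^2J(ks)\big].
\end{align*}
By \eqref{multiples}, the terms with $k\geq2$ are controlled by the sums $\varepsilon_i=\sum_{k\geq2}k^i\sigma(k)e^{-(k-1)v}$. As $e^{-v}<0.00434$ and $(\pi^2+v^2)e^{-v}$ is decreasing, we have
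$$
\varepsilon_1\leq0.03,\qquad\varepsilon_2\leq0.06,\qquad\varepsilon_3\leq0.11,\qquad R\varepsilon_3\leq4.4 .
$$
Using \eqref{bessel} and $v\geq\pi\sqrt3$, we find
\begin{align*}
\frac{G_{12}}{2Re^{-v}}&\geq J\big[0.44(v^2-s^2)-(3-s^2/5)(1.06v-1)\big]\geq J\big[0.44R-3.18\sqrt R+3\big]\geq0,\\
\frac{G_{22}-G_{12}}{2Re^{-v}}&\geq0.89\,s^2J+(0.94v-2)I\geq0 .
\end{align*}
In the same way, $1+G_1+G_2\geq v/6$, and
$$
G_{22}\leq Re^{-v}\big[(1+\varepsilon_1)RJ+(\tfrac13R\varepsilon_3-2+2\varepsilon_1)I\big]\leq1.03\,v\,H,\qquad H=\frac{R^2e^{-v-s^2/10}}{3v}.
$$
For fixed $s$, the function $H$ decreases with $v$. On the arc $R=4\pi^2$, $\log H$ is convex in $s^2$, and $H<0.155$ at $s=0$ and $s=\pi$. Hence $G_{22}\leq v/6$. Finally $y_1y_2=v^2/R\geq\frac34$, so \eqref{laplace} gives
\[
G_{11}-G_{12}=1+G_1+G_2-G_{22}+(4y_1y_2-3)G_{12}\geq0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume} for $p=1$]
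Let $y_1\geq y_2\geq y_3\geq\dots$ be the heights $y_c(z)$ in decreasing order, and let $u_1,u_2,\dots$ be the corresponding covectors. By \eqref{sepreal}, we can define $\psi=G(t_1,t_2)$ on $X$.

We claim that $y_2>y_3$ wherever $x<\frac12$. Let $\vartheta=\arg(x+iy_1)\in(\frac\pi3,\frac\pi2]$, so that $\sin^2\vartheta=y_1y_2$. Suppose $y_2=y_3$. By \eqref{sepreal}, both $u_2$ and $u_3$ make a real angle at least $2\vartheta$ with $u_1$. The angle between them is then at most $2\pi-4\vartheta$, and \eqref{sepreal} gives $y_2\leq\sin2\vartheta=2xy_2$. This is absurd, and the claim is proved.

By its symmetries, $\Pi$ has vanishing $x$-derivative on $x=\frac12$, and a critical point at $e^{i\pi/3}$. So the differentials of the analytic pieces of $\psi$ agree along $x=\frac12$ and $y_1=\frac{\sqrt3}2$. They agree where $y_2=y_3$, because $G_2=0$ there by the claim. They agree where $y_1=y_2$, by symmetry if $x<\frac12$, and because $dG=0$ otherwise. Thus $\psi$ is of class $C^{1,1}$, and we can prove $dd^c\psi\leq\omega$ on each piece separately.

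For a unit tangent vector $\zeta$, put $\alpha_i=u_i(\zeta)$ and $r_i=(1-|\alpha_i|^2)^{1/2}$. The ratio $dd^c\psi/\omega$ on $\mathbb C\zeta$ is
$$
\Lambda=G_{11}|\alpha_1|^2+G_{22}|\alpha_2|^2+2G_{12}\re(\alpha_1\overline\alpha_2)-G_1-G_2 .
$$
By \eqref{sepreal}, $\re(\alpha_1\overline\alpha_2)\leq1-2y_1y_2+r_1r_2$. If $x<\frac12$, then \eqref{laplace} and Lemma \ref{hessian} give
$$
\Lambda\leq1-\big(G_{11}r_1^2-2G_{12}r_1r_2+G_{22}r_2^2\big)\leq1 .
$$
If $x>\frac12$ and $y_1>\frac{\sqrt3}2$, then $G$ depends only on $t_1$, and $\Lambda$ is a convex combination of
$$
G_{11}-G_1=1+4v^2\sum(-1)^ka_k\qquad\text{and}\qquad-G_1=1-\frac v6+4v\sum(-1)^k\frac{a_k}k .
$$
Both are at most $1$, since the terms $k=1$ dominate the sums. If $y_1<\frac{\sqrt3}2$, then $\psi$ is constant.

We conclude that $\int_{\partial(V\cap\{y\leq Y\})}d^c\psi\leq L\cdot V$. Near $D$, we have $d^c\psi=(\frac\pi3y-1)d^ct+O(y^2e^{-2\pi y})$, and the curves $V\cap\{y=Y\}$ have bounded length. By \eqref{fluxlimit}, the integral tends to $\frac\pi3F$.
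\end{proof}

\section{Bigness of the cotangent bundles}

\subsection{A numerical criterion}

We use the resolution of the birational map $\mathbb P(T_{\Xb}(-\log D))\dashrightarrow\mathbb P(T_{\Xb})$ constructed in \cite[Section 4]{Cad}. Let $\widetilde Y$ be the blow-up of $\mathbb P(T_{\Xb}(-\log D))$ along the section over $D$ defined by the residue map, and let $E$ be the exceptional divisor. Then $\widetilde Y$ maps to $\mathbb P(T_{\Xb})$. If $\xi$ and $\xi_0$ are the pull-backs of the logarithmic and standard tautological bundles, we have
\begin{equation}\label{relations}
\xi_0=\xi-E,\qquad\xi|_E\text{ is trivial},\qquad D=E+E_0\quad\text{with }E_0\text{ effective}.
\end{equation}
Over $D$, the class $\xi_0$ is nef, because $\Omega_{\Xb}|_D$ is an extension of a trivial bundle by an ample one. The class $M=\xi-L$ is nef on $\widetilde Y$. For curves not lying over $D$, this is the curvature estimate of \cite[Section 5]{Cad}. Over $D$, the class $L$ is trivial and $\Omega_{\Xb}(\log D)|_D$ is an extension of trivial bundles.

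Let $V\not\subset D$ have dimension $p$. Choose a resolution $f:S\to V$ such that $D_S=f^{-1}(D)_{\rm red}$ has simple normal crossings, and such that the tangent spaces of $V$ extend to a subbundle $\mathcal N^*\subset f^*T_{\Xb}(-\log D)$. Its dual $\mathcal N$ is the image of $f^*\Omega_{\Xb}(\log D)$ in $\Omega_S(\log D_S)$.

\begin{lem}\label{gauss}
The class $\beta=c_1(\mathcal N)-(p+1)L$ is nef on $S$.
\end{lem}

\begin{proof}
On $D_S$, the class $L$ is trivial and $\mathcal N$ is a quotient of a nef bundle. On $S\setminus D_S$, the Bergman metric induces a smooth metric on the $\mathbb Q$-line bundle $\beta$. By the Gauss equation, its curvature is semipositive where $f$ is an immersion, hence everywhere. Near $D_S$, the norm of a local generator is bounded above and below by powers of $y$. So the degree of $\beta$ on a curve not contained in $D_S$ is the integral of this curvature, which is nonnegative.
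\end{proof}

\begin{lem}\label{rr}
Let $W$ be a projective manifold of dimension $r$, let $A$ be a nef $\mathbb Q$-line bundle, and let $B$ be an effective divisor. Assume that a multiple of $A$ is trivial on the scheme $B$, and that $-B|_B$ is nef. If $(A-B)^r>0$, then $A-B$ is big.
\end{lem}

\begin{proof}
For $k$ sufficiently divisible, the restriction sequences and the asymptotic Riemann--Roch theorem for nef bundles give
$$
h^0(kA-kB)\geq h^0(kA)-\sum_{i<k}h^0\big(B,\mathcal O_B(-iB)\big)=\frac{k^r}{r!}\big(A^r+(-B)^r\big)+O(k^{r-1}).
$$
Since $A\cdot B=0$, we have $A^r+(-B)^r=(A-B)^r$.
\end{proof}

For immersed submanifolds, lower bounds for the top power of the tautological class are given in \cite[Section 6]{Cad}. The next statement allows arbitrary singularities, and does not require $\Omega_{\Xb}$ to be nef.

\begin{prop}\label{criterion}
Let $c_1,\dots,c_p$ be numbers such that $e(V')\leq c_j\,L^j\cdot V'$ for every subvariety $V'\not\subset D$ of dimension $j$. Assume that
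\begin{equation}\label{binomial}
c_j\leq\binom{2p-1}j\quad(1\leq j<p),\qquad c_p<\binom{2p}p .
\end{equation}
Then every resolution of a subvariety $V\not\subset D$ of dimension $p$ has big cotangent bundle.
\end{prop}

\begin{proof}
Let $W$ be a smooth modification of $\mathbb P(\mathcal N^*)$ mapping to $\widetilde Y$, and let $r=2p-1$ be its dimension. We compute intersection numbers on $W$. Put $P_k(a,b)=\sum_{i=0}^ka^ib^{k-i}$. By \eqref{relations}, we have $E_0=(\xi_0+D)-\xi$ and $\xi\cdot\xi_0=\xi^2$. Therefore
$$
E_0\cdot P_{r-1}(\xi_0,-D)=\xi_0^r-(-D)^r-\xi\cdot P_{r-1}(\xi,-D)=\xi_0^r-P_r(\xi,-D).
$$
The left hand side is nonnegative, since $\xi_0$ and $-D$ are nef over $D$. Writing $\xi=M+L$ and using $L\cdot D=0$, we obtain
$$
\xi_0^r\ \geq\ M^r+\sum_{j=1}^p\Big[\binom rjL^j+(-D)^j\Big]\cdot M^{r-j}.
$$

For $1\leq j<p$, the class in brackets is nonnegative on every $j$-dimensional subvariety of $\Xb$. This follows from \eqref{binomial} if the subvariety is not contained in $D$, and from the ampleness of $-D|_D$ otherwise. As $M$ is nef, the image of $M^{r-j}$ in $\Xb$ is a limit of effective cycles. So the terms with $j<p$ are nonnegative, and so is $M^r$, which we regard as the term $j=0$.

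The images of $M^{p-1}$ and $M^p$ in $S$ are $[S]$ and $c_1(\mathcal N)-pL=L+\beta$. By Lemma \ref{gauss}, the term $j=p-1$ is therefore at least $\binom r{p-1}L^p\cdot V$. The term $j=p$ equals $\binom rpL^p\cdot V-e(V)$. Hence
$$
\xi_0^r\geq\binom{2p}pL^p\cdot V-e(V)>0,
$$
because $L^p\cdot V>0$. Since $-E|_E=\xi_0|_E$ is nef, Lemma \ref{rr} shows that $\xi_0=\xi-E$ is big on $W$.

Let now $S'$ be any resolution of $V$. On a common modification of $W$ and $\mathbb P(T_{S'})$, the differential of $S'\to\Xb$ gives a nonzero morphism $\mathcal O_{\mathbb P(T_{S'})}(-1)\to\mathcal O_{\mathbb P(T_{\Xb})}(-1)$. Thus $\mathcal O_{\mathbb P(T_{S'})}(1)$ is the sum of $\xi_0$ and an effective divisor, and it is big.
\end{proof}

\subsection{Effective bounds}

\begin{proof}[Proof of Theorem \ref{depth}]
If $m\geq m_0$, Theorem \ref{volume} allows us to take $c_j=\delta_j(4\pi/m_0)^j$. If \eqref{binomial} holds for $p$ and $c_{p+1}\leq(4-\frac2{p+1})c_p$, then \eqref{binomial} holds for $p+1$. We also use that $\binom{2p-1}j$ is log-concave in $j$: to compare it with a geometric sequence on an interval, it suffices to look at the endpoints.

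\emph{The case $m_0=4$.} We have $c_1=3\leq5$, $c_2<8.6\leq10$ and $c_3<19.9<20$, which is \eqref{binomial} for $p=3$. Moreover $c_{j+1}\leq0.8\pi\,c_j$ for $j\geq3$. This settles all $p\geq3$.

\emph{The cases $m_0=5$ and $m>6$.} For $m_0=5$, we have $c_1=2.4\leq3$ and $c_2<5.5<6$, which settles $p=2$. For $m_0=m>6$, we have $c_1=12/m<2$, which settles $p=1$.

\emph{The case $m_0=2$.} By Lemma \ref{shimizu}, this case always applies. Take $p=25$. For $j\leq9$, we have $c_j\leq(2\pi)^j\leq\binom{49}j$, since $(2\pi)^9<2\cdot10^7<\binom{49}9$. For $10\leq j\leq25$, we have $c_j\leq46.7\,\pi^j$, and
$$
46.7\,\pi^{10}<5\cdot10^6<\binom{49}{10},\qquad
46.7\,\pi^{25}<1.26\cdot10^{14}<\binom{50}{25}=2\binom{49}{24}.
$$
This gives \eqref{binomial} for $p=25$. Finally $c_{j+1}\leq1.04\,\pi\,c_j$ for $j\geq25$.

\emph{The case $m_0=\sqrt5$.} Take $p=16$. For $j\leq9$, we have $c_j\leq5.62^j$, and $5.62^9<6\cdot10^6<\binom{31}9$. For $10\leq j\leq16$, we have $c_j\leq31.8\cdot2.81^j$, and
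$$
31.8\cdot2.81^{10}<10^6<\binom{31}{10},\qquad
31.8\cdot2.81^{16}<5\cdot10^8<\binom{32}{16}=2\binom{31}{15}.
$$
Finally $c_{j+1}\leq3c_j$ for $j\geq16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i)--(iii)]
By Lemma \ref{shimizu} and Theorem \ref{depth}, only the case $l=p=2$, $n\leq3$ remains. Di Cerbo and Di Cerbo proved that $K_{\overline{X'}}+\frac13D'$ is always nef \cite[Theorem 1.1]{DD1}, and that $K_{\overline{X'}}$ is nef if $n\geq3$ \cite[Theorem 1.1]{DD2}. For $n=2$ and $n=3$ respectively, it follows that $L-\frac29D'$ is nef on $\overline{X'}$. Its pull-back is $L-\frac29\sum l_iD_i$, where the $D_i$ are the components of $D$ and $l_i\geq2$. The top power of this class on any subvariety is nonnegative, so we may take $c_j=(9/4)^j$. Since $\frac94\leq3$ and $\frac{81}{16}<6$, Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gt}]
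We have $\det\mathcal N\subset\mathcal O(K_S+D_S)$ and $D_S\leq f^*D$. By Lemma \ref{gauss}, $K_S$ is then the sum of $(p+1)L-D$ and a pseudo-effective class. By Lemma \ref{rr} and Theorem \ref{volume}, it is big as soon as $\delta_p(4\pi/m)^p<(p+1)^p$. For $p\geq6$, this holds because $2\pi<7$. For $p=5$, we have $\delta_5(2\pi)^5<3800<6^5$. For $p=4$ and $m\geq\sqrt5$, we have $\delta_4(4\pi/m)^4<500<5^4$.
\end{proof}

\section{Modular curves in toroidal compactifications}

It remains to prove the last assertion of Theorem \ref{main}. Modular curves of level $3$ are used in \cite{MY} to produce rational curves; we use the levels $3$ and $6$.

Consider on $\mathbb Z[i]^{n+1}$ the hermitian form
$$
i(z_0\overline z_1-z_1\overline z_0)+|z_2|^2+\dots+|z_n|^2,
$$
of signature $(n,1)$. For $N\in\{3,6\}$, let $\Gamma_N$ be the group of its automorphisms which are congruent to the identity modulo $N$. Suppose that all eigenvalues of some $g\in\Gamma_N$ have modulus one. For each eigenvalue $\zeta$, the number $(\zeta-1)/N$ is an algebraic integer all of whose conjugates have modulus less than one, so $\zeta=1$. Thus $\Gamma_N$ embeds in $\mathrm{PU}(n,1)$ as a torsion-free non-uniform lattice with unipotent parabolic elements. Let $X_N$ be the quotient.

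At a given cusp, the integral vertical translations are the matrices $1+kA$, $k\in\mathbb Z$, for some matrix $A$. Such a matrix lies in $\Gamma_N$ exactly when $N$ divides $k$. So $\overline{X_6}\to\overline{X_3}$ ramifies to order exactly $2$ along every boundary component.

The group $\mathrm{SL}_2(\mathbb Z)$, acting on $(z_0,z_1)$, preserves the form and the complex geodesic $z_2=\dots=z_n=0$. Its principal congruence subgroup of level $6$ is contained in $\Gamma_6$. We obtain a nonconstant map from the open modular curve of level $6$ to $X_6$, and in Siegel coordinates it visibly extends across the cusps. The compact modular curve of level $6$ has genus one. Its image in $\overline{X_6}$ is therefore a curve of geometric genus at most one, not contained in the boundary. This completes the proof of Theorem \ref{main}.

In this example, $|\langle w_a,w_b\rangle|^2=-\operatorname{tr}\big((g_a-1)(g_b-1)\big)$ is a positive multiple of $36$, so $m(X_6)\geq6$. Hence the condition $m>6$ of Theorem \ref{depth} is optimal as well.

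\end{document}
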